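\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
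\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Cosp}{Cosp}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Calabi-Yau completions of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the deformed Calabi-Yau completions of Keller and Yeung to diagrams of smooth dg categories indexed by a finite poset, over any commutative ring. We prove that all completions of a given shape are Calabi-Yau if and only if the shape satisfies Verdier duality. For such shapes, completion identifies the space of negative cyclic cycles of a diagram with the moduli space of its filtered Calabi-Yau extensions. It also defines a symmetric monoidal functor of $(\infty,m)$-categories of iterated cospans, for every $m$.
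\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Keller \cite{Kel11} associated a dg category $\Pi_n(\cA,\eta)$, the deformed $n$-Calabi-Yau completion, to a smooth dg category $\cA$ and a class $\eta\in HH_{n-2}(\cA)$. Yeung \cite[Theorems 6.1 and 7.1]{Yeu} proved that a negative cyclic lift of $\eta$ makes it $n$-Calabi-Yau, and that an exact lift makes it exact. He also extended the construction and the theorem from a dg category to a dg functor. Bozec, Calaque and Scherotzke \cite{BCS1} recovered this extension from a Calabi-Yau cospan which they attach to each dg functor. Calabi-Yau structures are now studied on much larger diagrams, such as cubes \cite{CDW,CL}, iterated cospans \cite{BCS2} and constructible cosheaves \cite{ST}. In this paper we determine the finite poset shapes for which Yeung's theorem is true, and we describe exactly what the construction produces.

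Fix a commutative ring $k$. A \emph{shape} is a finite poset $I$ with a finite weighted homotopy limit $\Gamma$, which turns $I$-diagrams of complexes into complexes (Definition \ref{shape_def}). In the relative case, $I=\{0<1\}$ and $\Gamma$ is the cone. Applying $\Gamma$ to the Hochschild, negative cyclic and periodic complexes of a diagram $\cA$ of dg categories gives groups $HH^\Gamma_*(\cA)$, $HN^\Gamma_*(\cA)$ and $HP^\Gamma_*(\cA)$. Calabi-Yau structures and deformed completions make sense for every shape. Write $k_{[p,q]}$ for the diagram which is $k$ on the interval $[p,q]$ and zero elsewhere. We call the shape \emph{Verdier} if $\Gamma(k_{[p,p]})$ is invertible for all $p$, and $\Gamma(k_{[p,q]})$ is acyclic for all $p<q$. Cubes with the total cofiber are Verdier. So are face posets of finite regular CW complexes with the homotopy limit.

\begin{thm}[= Theorem \ref{thm_exist}]\label{intro1}
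For a shape $(I,\Gamma)$ and an integer $n$, the following are equivalent.
\begin{enumerate}
\item The shape is Verdier.
\item For every diagram $\cA$ of smooth dg categories and every $\teta\in HN^\Gamma_{n-2}(\cA)$, the diagram $\Pi_n(\cA,\eta)$ has an $n$-Calabi-Yau structure.
\item The same holds for every $\cA$ and $\teta=0$.
\end{enumerate}
In this case there is a canonical such structure $\tom(\teta)$. It is exact if and only if $\teta$ maps to zero in $HP^\Gamma_{n-2}(\Pi_n(\cA,\eta))$.
\end{thm}

The diagram $\Pi_n(\cA,\eta)$ is filtered by tensor length, and $\tom(\teta)$ lies in the first step of the induced filtration. In general, consider a diagram $\cB$ with a filtration $\cA=F_0\cB\subset F_1\cB\subset\cdots$, and a negative cyclic $n$-cycle in $F_1$ whose leading term is a Calabi-Yau structure on $\gr\cB$. We call this a \emph{filtered $n$-Calabi-Yau extension} of $\cA$. No assumption is made on generators or relations of $\cB$.

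\begin{thm}[= Theorem \ref{thm_class}]\label{intro2}
Let $\cA$ be a diagram of smooth dg categories of Verdier shape. Then $\teta\mapsto(\Pi_n(\cA,\eta),\tom(\teta))$ is a homotopy equivalence from the space of negative cyclic $(n-2)$-cycles of $\cA$ to the moduli space of filtered $n$-Calabi-Yau extensions of $\cA$.
\end{thm}

Already for one dg category or one dg functor, this turns Yeung's existence theorem into a classification. It also supplies the canonicality that is left open at the end of \cite[\S6]{Yeu} (Remark \ref{canon_rem}). The filtration cannot be omitted: Example \ref{counter} is a deformed completion which is Calabi-Yau but has no filtered Calabi-Yau structure.

\begin{thm}[= Theorem \ref{thm_functor}]\label{intro3}
For every $m\ge 1$, deformed $n$-Calabi-Yau completion is a symmetric monoidal functor between $(\infty,m)$-categories of iterated cospans of smooth dg categories. Cospans in the source carry negative cyclic $(n-2)$-cycles, those in the target carry negative cyclic $n$-cycles, and every cell in the image is an $n$-Calabi-Yau diagram.
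\end{thm}

Several of the ingredients have precedents. For $\Gamma=\holim$, the interval condition is Aoki's criterion for Verdier duality on a poset \cite{Aok}. For one dg category and $\teta=0$, Keller \cite{Kel18} obtained a canonical structure by computing the cyclic homology of a tensor category; Lemma \ref{weight_one} is a form of the weight one part of that computation. The recognition of a single \emph{graded} Calabi-Yau algebra or dg category of Gorenstein parameter one as an undeformed completion is known \cite{MM,AIR,Han}. Negative cyclic homology controls formal Calabi-Yau deformations by \cite{dTVdB}, and filtered deformations defined by potentials are treated in \cite{BT}. The commutative models for our results are the classification of twisted cotangent bundles \cite{BB} and the theory of shifted cotangent bundles \cite{CS}.

We now describe the proofs. Write $\teta=\eta+u\eta_1+u^2\eta_2+\cdots$. The completion $\Pi$ is obtained by freely adjoining a chain $\lambda$ with $b\lambda=\eta$, and we put
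\[
\tom(\teta)=B\lambda-(\eta_1+u\eta_2+\cdots).
\]
This formula is modelled on Yeung's, and so is the plan of proving non-degeneracy by a triangularity argument. He carries it out in an auxiliary complex of noncommutative forms. We use the ordinary Hochschild complex, where the formula is strictly natural and therefore applies to diagrams. The main observation is that the formula describes \emph{all} of $F_1CN(\cB)$, for any filtered extension $\cB$ (Proposition \ref{small_model}). Triangularity then holds for reasons of weight. One diagonal entry is invertible by the definition of $\Pi$. The other is a biduality map, and this is where the Verdier condition enters.

\section{Bimodules and duals over a diagram}

Gradings are homological. We call a complex of $k$-modules \emph{flat} if it is h-flat and has flat components. A \emph{diagram} is a functor $\cA$ from a finite poset $I$ to small dg categories, with transition functors $f_{qp}:\cA_p\to\cA_q$ for $p\le q$. Unless we say otherwise, its Hom complexes are flat; this can be arranged by cofibrant replacement. It is \emph{smooth} if each $\cA_p$ is smooth.

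Derived categories are regarded as stable $\infty$-categories. For a complex $V$, the \emph{space of $n$-cycles} is $|V|_n=\Map_{\cD(k)}(k[n],V)$, so that $\pi_i|V|_n=H_{n+i}(V)$. Bar and Hochschild complexes are normalized. They are natural direct summands of the unnormalized ones, on which flatness and exactness can therefore be checked. Koszul signs due to internal degrees are left implicit.

For a convex subset $S\subset I$, let $k_S$ be the diagram of complexes which is constant with value $k$ on $S$ and zero elsewhere.

\begin{defn}\label{shape_def}
A \emph{shape} is a finite poset $I$ with a functor $\Gamma=\Hom_I(W,-):\Ch(k)^I\to\Ch(k)$, where $W$ is built by attaching finitely many cells of the form $k_{\ge p}[r]$. It is \emph{Verdier} if
\begin{enumerate}
\item[(V1)] $L_p:=\Gamma(k_{[p,p]})$ is invertible in $\cD(k)$ for all $p$, and
\item[(V2)] $\Gamma(k_{[p,q]})$ is acyclic for all $p<q$.
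\end{enumerate}
\end{defn}

The complex $\Gamma(X)$ is a finite iterated extension of shifts of the $X_p$. Hence $\Gamma$ is exact and preserves quasi-isomorphisms. It commutes with sums, with products, and with tensoring by a complex. Each $\Gamma(k_S)$ is perfect.

\begin{exmp}\label{shape_ex}
The point is Verdier. So are $\{0<1\}$ with the cone, and $\Lambda=\{0<c>1\}$ with the homotopy limit. Products of Verdier shapes are Verdier, since $\Gamma(k_{[p,q]})$ is then the tensor product of the corresponding complexes for the factors. This gives the cubes $\{0<1\}^m$ with the total cofiber, and the posets $\Lambda^m$ with the homotopy limit.

For $\Gamma=\holim$ and $k=\mathbb Z$, Aoki \cite{Aok} shows that (V2) holds if and only if every $I_{<p}$ is Gorenstein*. In that case $I_{<p}$ is a homology sphere, so (V1) holds too, and both persist over any $k$. Face posets of finite regular CW complexes are examples.
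\end{exmp}

A \emph{bimodule} $X$ over $\cA$ is a family of $\cA_p$-bimodules $X_p$ with transitive maps $X_p\to f_{qp}^*X_q$. The diagram $\cA$ is a bimodule over itself. Bimodules are the modules over a small dg category whose objects are the triples $(p,x,y)$ with $x,y\in\cA_p$. They therefore have a projective and an injective model structure, with derived category $\cD(\cA^e)$. The word ``cofibrant'' refers to the projective one. A morphism of diagrams $f$ gives a restriction functor $f^*$, whose derived left adjoint we denote by $f_!$.

Evaluation at $p$ has a left adjoint $\Ind_p$ and a right adjoint $\Coind_p$. On derived categories they are given by
\[
(\Ind_pK)_r=f_{rp!}K\quad(r\ge p),\qquad(\Coind_pK)_r=f_{pr}^*K\quad(r\le p),
\]
with all other values zero. Free bimodules are pointwise free, so cofibrant bimodules are pointwise cofibrant. We write $S_pK$ for the bimodule which is $K$ at $p$ and zero elsewhere.

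Let $\cR(\cA)$ be the bar resolution, and let $C(\cA,N)=N\otimes_{\cA^e}\cR(\cA)$ be the Hochschild complex. Both are formed pointwise, so $C(\cA,N)$ is an $I$-diagram of complexes. Define a symmetric pairing by
\[
\langle N,X\rangle:=\Gamma\bigl(p\mapsto N_p\Lot_{\cA_p^e}X_p\bigr),\qquad\text{so that}\qquad\langle N,\cA\rangle\simeq\Gamma C(\cA,N).
\]
For a bimodule $K$ over a single dg category, $K^!$ denotes the usual derived bimodule dual. For a perfect complex $V$, we write $V^*$ for its $k$-linear dual.

\begin{prop}\label{dual_prop}
Let $X$ be a pointwise perfect bimodule.
\begin{enumerate}
\item There are a pointwise perfect bimodule $X^\dagger$ and a cycle $\theta_X\in|\langle X^\dagger,X\rangle|_0$ which induces an equivalence $\RHom(X^\dagger,N)\simeq\langle N,X\rangle$ for all $N$.
\item If the shape is Verdier, then $\theta_X$ also induces an equivalence $\RHom(X,N)\simeq\langle X^\dagger,N\rangle$ for all $N$.
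\end{enumerate}
\end{prop}

\begin{proof}
A linear extension of the order on $I$ exhibits $X$ as a finite iterated extension of the bimodules $S_pX_p$. For $K$ perfect over $\cA_p^e$, we have
\[
\langle N,S_pK\rangle=L_p\otimes(N_p\Lot_{\cA_p^e}K)\simeq\RHom_{\cA_p^e}(L_p^*\otimes K^!,N_p).
\]
Thus (1) holds for $S_pK$, with
\begin{equation}\label{dual_sky}
(S_pK)^\dagger=\Ind_p(L_p^*\otimes K^!).
\end{equation}
By the Yoneda lemma, the functors corepresented by pointwise perfect bimodules are closed under shifts and cones. This proves (1), and shows that $X\mapsto X^\dagger$ is exact.

The map in (2) sends $X\to N$ to the induced transformation $\langle-,X\rangle\to\langle-,N\rangle$, viewed as an element of $\langle X^\dagger,N\rangle$. It is therefore a natural transformation of functors that are exact in both variables, and we may take $X=S_pK$.

We may also take $N=\Coind_qN'$. Indeed, suppose that $N$ is acyclic outside a down-closed set $Z$, and let $q$ be maximal in $Z$. Then the fiber of $N\to\Coind_qN_q$ is acyclic outside $Z\setminus\{q\}$, and we can use induction on $Z$.

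For these $X$ and $N$, the source of the map is zero unless $p=q$. By \eqref{dual_sky}, the target is zero unless $p\le q$, and in that case it is
\[
\Gamma(k_{[p,q]})\otimes L_p^*\otimes\bigl(K^!\Lot_{\cA_p^e}f_{qp}^*N'\bigr).
\]
For $p<q$ this vanishes by (V2). For $p=q$, the map is the equivalence $\RHom(K,N')\simeq K^!\Lot_{\cA_p^e}N'$ tensored with the coevaluation $k\to L_p\otimes L_p^*$. It is invertible by (V1).
\end{proof}

For a morphism of diagrams $f$ we have $\langle N,f_!X\rangle\simeq\langle f^*N,X\rangle$, and hence
\begin{equation}\label{dual_bc}
f_!(X^\dagger)\simeq(f_!X)^\dagger.
\end{equation}
If $\cA$ is smooth, a cycle $\theta\in|\Gamma C(\cA,M)|_r$ amounts to a map $\theta^\#:\cA^\dagger[r]\to M$. We call $\theta$ a \emph{Casimir element} if $\theta^\#$ is an equivalence.

We will also need the following known fact about single dg categories; see \cite[\S6.1]{BD}.

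\begin{lem}\label{pushout_lem}
Let $\cA$ be the homotopy pushout of dg categories $\cA_1\leftarrow\cA_0\to\cA_2$, with structure functors $g_i:\cA_i\to\cA$. Then the bimodule $\cA$ is the homotopy pushout of the $g_{i!}\cA_i$. Consequently $C(\cA,N)$ is the homotopy pushout of the $C(\cA_i,N)$, and $\cA$ is smooth if the $\cA_i$ are.
\end{lem}

\begin{proof}
We may assume that $\cA_0$ is cellular and that both functors are cellular extensions. A cellular dg category has a functorial cellular bimodule resolution, with one basis element for each object and each generating arrow \cite[\S2]{Yeu}. The basis for $\cA$ is the union of those for $\cA_1$ and $\cA_2$ along that for $\cA_0$.
\end{proof}

\section{A small model for the first step of the negative cyclic complex}

Write $C(\cA)=C(\cA,\cA)$. Its total differential is denoted by $b$, and the Connes operator is
\[
B(x_0[x_1|\cdots|x_r])=\sum_{i=0}^r(-1)^{ri}\,1[x_i|\cdots|x_r|x_0|\cdots|x_{i-1}].
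\]
Put $CN(\cA)=C(\cA)[[u]]$ and $CP(\cA)=C(\cA)((u))$, with $|u|=-2$ and differential $b+uB$. The homologies of $\Gamma C$, $\Gamma CN$ and $\Gamma CP$ are $HH^\Gamma$, $HN^\Gamma$ and $HP^\Gamma$. For $\teta\in CN(\cA)$, we always denote its constant term by $\eta$.

A \emph{pointed bimodule} is a map of bimodules $\cA\to E$. It defines a diagram of complexes
\[
\sP(E)_r=CN(\cA)_{r-2}\oplus C(\cA,E)_{r-1},\qquad d(\teta,\lambda)=\bigl((b+uB)\teta,\ \eta-b\lambda\bigr).
\]
Here and below we suppress the evident maps between Hochschild complexes. A point of $|\Gamma\sP(E)|_n$ is a cycle $\teta\in|\Gamma CN(\cA)|_{n-2}$ together with a nullhomotopy $\lambda$ of $\eta$ in $\Gamma C(\cA,E)$. Its \emph{symbol} is the resulting $(n-1)$-cycle of $\Gamma C(\cA,M)$, where $M$ is the cofiber of $\cA\to E$. If $\cA\subset E$, this is the reduction of $\lambda$ modulo $\cA$.

Given a morphism of diagrams $\cA\to\cB$ and a map of pointed bimodules $E\to\cB$, define
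\begin{equation}\label{Phi_def}
\Phi:\sP(E)\to CN(\cB),\qquad\Phi(\teta,\lambda)=B\lambda-u^{-1}(\teta-\eta).
\end{equation}
This is a chain map, because both $(b+uB)\Phi$ and $\Phi d$ send $(\teta,\lambda)$ to
\[
B(\eta-b\lambda)-u^{-1}\bigl((b+uB)\teta-b\eta\bigr).
\]
Moreover
\begin{equation}\label{u_Phi}
u\Phi(\teta,\lambda)+\teta=(b+uB)\lambda+(\eta-b\lambda).
\end{equation}
In other words, $(\teta,\lambda)\mapsto\lambda$ is a natural homotopy between $u\Phi$ and $(\teta,\lambda)\mapsto-\teta$.

\begin{defn}
A \emph{filtered extension} of $\cA$ is a diagram $\cB\supset\cA$ with the same objects, and with an exhaustive multiplicative filtration $\cA=F_0\cB\subset F_1\cB\subset\cdots$. The filtration is required to be preserved by the transition functors, and to have flat quotients $\gr_w\cB$.
\end{defn}

Fix such a $\cB$, and put $E=F_1\cB$ and $M=E/\cA$. We refer to the filtration index as the \emph{weight}. By flatness, the filtration of $C(\cB)$ by total weight satisfies $F_0C(\cB)=C(\cA)$ and $\gr C(\cB)=C(\gr\cB)$. Set $F_1CN(\cB)=(F_1C(\cB))[[u]]$.

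The complex $\gr_1C(\cB)$ is spanned by chains with one entry in $M$ and all others in $\cA$. Let $j:C(\cA,M)\to\gr_1C(\cB)$ be the inclusion of the chains with $x_0\in M$. Define a map $e:\gr_1C(\cB)\to C(\cA,M)$ of degree $-1$ by
\[
e(x_0[x_1|\cdots|x_r])=\begin{cases}x_0x_1[x_2|\cdots|x_r]&\text{if }x_1\in M,\\0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{weight_one}
The map $e$ induces a quasi-isomorphism $\operatorname{coker}(j)\to C(\cA,M)[1]$, and $eBj=\mathrm{id}$. Consequently $Bj:C(\cA,M)[1]\to(\gr_1C(\cB))[[u]]$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cokernel is spanned by the chains $a_0[a_1|\cdots|a_i|m|a_{i+1}|\cdots|a_r]$, and any face that moves $m$ into position zero vanishes in it. Regard $a_0[a_1|\cdots|a_i]m$ as an element of $\cR(\cA)\otimes_\cA M$. This identifies the cokernel with $C(\cA,\cR(\cA)\otimes_\cA M)[1]$. It identifies $e$ with the map induced by the augmentation $\cR(\cA)\otimes_\cA M\to M$, which is a quasi-isomorphism.

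In $B(m[a_1|\cdots|a_r])$, only the term $1[m|a_1|\cdots|a_r]$ has $x_1\in M$. Hence $eBj=\mathrm{id}$.

Let $V=C(\cA,M)$, and let $V\oplus\epsilon V$ be the free mixed complex on $V$. We have shown that $(j,Bj):V\oplus\epsilon V\to\gr_1C(\cB)$ is a quasi-isomorphism of mixed complexes. It therefore remains one after applying $[[u]]$. Finally, the quotient of $(V\oplus\epsilon V)[[u]]$ by $\epsilon V$ is acyclic, being the cone of the isomorphism $u\epsilon:V[[u]]\to u\epsilon V[[u]]$ up to shift.
\end{proof}

\begin{prop}\label{small_model}
For every filtered extension $\cB$, the map $\Phi:\sP(F_1\cB)\to F_1CN(\cB)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
There is a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&\sP(\cA)\ar[r]\ar[d,"\Phi"]&\sP(E)\ar[r]\ar[d,"\Phi"]&C(\cA,M)[1]\ar[r]\ar[d,"Bj"]&0\\
0\ar[r]&CN(\cA)\ar[r]&F_1CN(\cB)\ar[r]&(\gr_1C(\cB))[[u]]\ar[r]&0.
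\end{tikzcd}
\]
The right vertical map is a quasi-isomorphism by Lemma \ref{weight_one}. The left one has the section $\xi\mapsto(-u\xi,0)$. This section is a chain map, and its cokernel is a shifted cone of the identity of $C(\cA)$. So the left map is a quasi-isomorphism as well.
\end{proof}

In particular, every $\tom\in|\Gamma F_1CN(\cB)|_n$ has a symbol $\theta\in|\Gamma C(\cA,M)|_{n-1}$. The \emph{leading term} $\gr\tom$ is the image of $\tom$ in $\Gamma(\gr_1C(\cB))[[u]]\subset\Gamma CN(\gr\cB)$. In homology,
\begin{equation}\label{symbol_e}
\gr\tom=Bj\theta\qquad\text{and}\qquad\theta=e(\gr\omega).
\end{equation}

\section{Calabi-Yau structures}

\begin{defn}\label{CY_def}
Let $\cB$ be a smooth diagram. A class $\omega\in HH^\Gamma_n(\cB)$ is \emph{non-degenerate} if $\omega^\#:\cB^\dagger[n]\to\cB$ is an equivalence. Equivalently,
\begin{equation}\label{cap}
\RHom(\cB,N)\to\Gamma C(\cB,N)[-n],\qquad\varphi\mapsto\varphi_*\omega,
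\end{equation}
is an equivalence for every bimodule $N$. An \emph{$n$-Calabi-Yau structure} is a cycle $\tom\in|\Gamma CN(\cB)|_n$ whose constant term is non-degenerate. It is \emph{exact} if its class maps to zero in $HP_n^\Gamma(\cB)$.
\end{defn}

By the long exact sequence of $CN\subset CP$, exactness means that the class comes from cyclic homology under the Connes map, as in \cite{Yeu}. To compare non-degeneracy with the existing notions, put
\[
Q_p=\cone\Bigl(\hocolim_{q<p}f_{pq!}\cB_q\to\cB_p\Bigr)\in\cD(\cB_p^e).
\]

\begin{prop}\label{local_prop}
A class $\omega\in HH_n^\Gamma(\cB)$ induces maps $Q_p^![n]\to L_p\otimes\cB_p$ for $p\in I$. It is non-degenerate if and only if they are all equivalences.
\end{prop}

\begin{proof}
It suffices to test \eqref{cap} on the bimodules $S_pN'$. The left adjoint of $S_p$ is the cokernel of the latching map at $p$, and its derived value on $\cB$ is $Q_p$. So \eqref{cap} becomes
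\[
\RHom(Q_p,N')\to L_p\otimes(N'\Lot_{\cB_p^e}\cB_p)[-n].
\]
Since $Q_p$ is perfect, both sides preserve colimits in $N'$. We may therefore test on free bimodules $N'$, which gives the stated map.
\end{proof}

\begin{rem}
For a point, we recover the usual notion. For $\{0<1\}$ with the cone, the conditions say that $\cB_0$ is $(n-1)$-Calabi-Yau and that $\cone(f_!\cB_0\to\cB_1)^![n]\to\cB_1$ is invertible. By the last paragraph of \cite[\S4]{Yeu}, this is Yeung's notion of a relative Calabi-Yau structure. For $\Lambda$ we obtain the Calabi-Yau cospans of \cite{BD}.

For a cube, Lemma \ref{pushout_lem} identifies the map at $p$ with an outer vertical map in the Brav--Dyckerhoff diagram of the functor $\hocolim_{q<p}\cB_q\to\cB_p$. The other outer map is its transpose. Thus we obtain the cubical Calabi-Yau structures of \cite{CDW}, in the form spelled out in \cite[\S2.2]{CL}. The proofs below use only Definition \ref{CY_def}.
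\end{rem}

\begin{defn}\label{moduli_def}
A \emph{filtered $n$-Calabi-Yau structure} on a filtered extension $\cB$ is a cycle $\tom\in|\Gamma F_1CN(\cB)|_n$ such that $\gr\cB$ is smooth and $\gr\tom$ is an $n$-Calabi-Yau structure on it. These cycles form a union of components $\mathrm{CY}_n(\cB)$ of $|\Gamma F_1CN(\cB)|_n$.

Let $\cF$ be the category of filtered extensions of $\cA$, with morphisms the filtered maps under $\cA$ that are quasi-isomorphisms on $\gr$. The \emph{moduli space of filtered $n$-Calabi-Yau extensions} of $\cA$ is
\[
\cM_n(\cA)=\hocolim_{\cB\in\cF}\mathrm{CY}_n(\cB),
\]
formed in a larger universe.
\end{defn}

\section{Calabi-Yau completions}

For a pointed bimodule $\cA\to E$, let $T(E)$ be the pointwise tensor category $T_\cA(E)$ modulo the relations that identify $\cA$ with its image in $E$. Morphisms $T(E)\to\cB$ under $\cA$ are the same as maps of pointed bimodules $E\to\cB$.

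Call $E$ \emph{good} if $\cA\to E$ is injective and $M=E/\cA$ is pointwise cofibrant. At each $p$ we can then split $E=\cA\oplus M$ as a graded bimodule, and $T(E)$ becomes $T_\cA(M)$ with a deformed differential. Tensor length makes $T(E)$ a filtered extension, with $F_1T(E)=E$ and $\gr T(E)=T_\cA(M)$. Indeed, each $M^{\otimes_\cA w}$ is flat over $k$ and h-flat as a left or right $\cA$-module, as one sees by reducing to free $M$.

\begin{defn}
Let $\cA$ be smooth and let $\eta\in|\Gamma C(\cA)|_{n-2}$. Choose a cofibrant model of $\cA^\dagger$ and a map of bimodules representing $\eta^\#$. Put
\[
E_\eta=\cone(\eta^\#:\cA^\dagger[n-2]\to\cA),\qquad\Pi_n(\cA,\eta)=T(E_\eta).
\]
We call $\Pi_n(\cA,\eta)$ the \emph{deformed $n$-Calabi-Yau completion} of the diagram $\cA$.
\end{defn}

For a point, $\cA^\dagger=\cA^!$ and this is Keller's definition. For a functor $f:\cA_0\to\cA_1$, the components of $\cA^\dagger[1]$ are $\cA_0^!$ and $\cone(\cA_1^!\to f_!\cA_0^!)$, and this is Yeung's definition. The required corepresentability is the lemma on relative Casimir elements in \cite[\S7]{Yeu}.

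For a pointed bimodule $E$, let $\Null_\eta(E)$ be the space of nullhomotopies of $\eta$ in $\Gamma C(\cA,E)\simeq\RHom(\cA^\dagger,E)$. The universal property of the cone gives
\begin{equation}\label{null_eq}
\Null_\eta(E)\simeq\Map_{\cD(\cA^e)_{\cA/}}(E_\eta,E).
\end{equation}
Under this equivalence the symbol corresponds, up to sign, to the induced map on cofibers $\cA^\dagger[n-1]\to M$. So the symbol is a Casimir element if and only if $E_\eta\to E$ is an equivalence.

Let $\lambda_\eta\in\Null_\eta(E_\eta)$ correspond to the identity. For $\teta\in|\Gamma CN(\cA)|_{n-2}$, we define
\begin{equation}\label{omega_def}
\tom(\teta)=\Phi(\teta,\lambda_\eta)\in|\Gamma F_1CN(\Pi_n(\cA,\eta))|_n.
\end{equation}

In the rest of this section, $E$ is any good pointed bimodule, $\Pi=T(E)$, and $\iota:\cA\to\Pi$ is the inclusion. Put $\Omega=\Pi\otimes_\cA M\otimes_\cA\Pi$ and $U=\Pi\otimes_\cA\Pi$. By flatness these represent $\iota_!M$ and $\iota_!\cA$. There is a sequence of filtered $\Pi$-bimodules
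\begin{equation}\label{ses}
0\to\Omega\to U\to\Pi\to0,\qquad1\otimes m\otimes1\mapsto1\otimes m-m\otimes1.
\end{equation}
The formula is defined for $m\in E$ and vanishes on $\cA$, so it needs no splitting. After a pointwise splitting, and forgetting differentials, it is the standard weight-homogeneous exact sequence of a tensor category. Hence it is exact on each $F_w$. It shows that $\Pi$ is smooth if $\cA$ is smooth and $M$ is pointwise perfect.

Let $Q=\cone(\Omega\to U)$. Let $\cR^{\le w}\subset\cR(\Pi)$ be spanned by the chains $x[x_1|\cdots|x_r]y$ in which $x_1,\dots,x_r$ have total weight at most $w$. With $\overline M=\cR(\cA)\otimes_\cA M[1]\otimes_\cA\cR(\cA)$, we have
\[
\cR^{\le0}=\Pi\otimes_\cA\cR(\cA)\otimes_\cA\Pi,\qquad\cR^{\le1}/\cR^{\le0}=\Pi\otimes_\cA\overline M\otimes_\cA\Pi.
\]

\begin{lem}\label{short_bar}
The inclusion $\cR^{\le1}\subset\cR(\Pi)$ is a quasi-isomorphism of pointwise h-flat bimodules.
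\end{lem}

\begin{proof}
Both are h-flat, by the filtration by bar length. Define $\cR^{\le1}\to Q$ by
\[
x[\,]y\mapsto x\otimes y\in U,\qquad x[m]y\mapsto-x\otimes m\otimes y\in\Omega[1]\quad(m\in E),
\]
and by zero on longer chains. This is a chain map over $\Pi$. It induces, up to sign, the augmentations $\cR^{\le0}\to U$ and $\cR^{\le1}/\cR^{\le0}\to\Omega[1]$, which are quasi-isomorphisms. By \eqref{ses}, $\cR^{\le1}\to\Pi$ is therefore a quasi-isomorphism.
\end{proof}

Thus $\Gamma C(\Pi,N)$ is quasi-isomorphic to its subcomplex $H(N)=\Gamma(N\otimes_{\Pi^e}\cR^{\le1})$. This lies in a natural exact sequence
\begin{equation}\label{H_ses}
0\to H'(N)\to H(N)\to H''(N)\to0,
\end{equation}
where $H'(N)=\Gamma C(\cA,N)$ and $H''(N)=\Gamma(N\otimes_{\cA^e}\overline M)$. The outer terms are defined for all $\cA$-bimodules $N$, and represent $\langle N,\cA\rangle$ and $\langle N,M[1]\rangle$.

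Suppose that $E=\cA\oplus M$, and let $\pi:T_\cA(M)\to\cA$ be the projection. The bimodule $\cA\otimes_\Pi\cR^{\le1}\otimes_\Pi\cA$ splits according to weight, so the lemma also gives
\begin{equation}\label{pi_shriek}
\pi_!T_\cA(M)\simeq\cR(\cA)\oplus\overline M\simeq\cA\oplus M[1].
\end{equation}

\section{Main theorem: existence}

\begin{thm}\label{thm_exist}
Fix a shape and an integer $n$.
\begin{enumerate}
\item Suppose that the shape is Verdier and that $\cA$ is smooth. Then $\tom(\teta)$ is both an $n$-Calabi-Yau structure and a filtered $n$-Calabi-Yau structure on $\Pi_n(\cA,\eta)$, for every $\teta\in|\Gamma CN(\cA)|_{n-2}$. It is exact if and only if $\teta$ maps to zero in $HP^\Gamma_{n-2}(\Pi_n(\cA,\eta))$. In particular, it is exact if $\teta$ is.
\item Suppose that $\Pi_n(\cA,0)$ has a non-degenerate Hochschild class of degree $n$ for every smooth $\cA$. Then the shape is Verdier.
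\end{enumerate}
\end{thm}

We begin with the triangularity argument. Let $E$ be good, let $\Pi=T(E)$, and let $\tom\in|\Gamma F_1CN(\Pi)|_n$ have symbol $\theta$. For $N=\Omega,U,Q,\Pi$, filter $H(N)$ by total weight. Then $F_1H(\Pi)=\Gamma F_1C(\Pi)$, and \eqref{H_ses} restricts to an exact sequence
\[
0\to H'(F_1N)\to F_1H(N)\to H''(F_0N)\to0.
\]
Hence $F_1H(Q)\to F_1H(\Pi)$ is a quasi-isomorphism, and $\omega$ is represented by a cycle $z\in F_1H(Q)$.

We have $F_0\Omega=0$, $F_1\Omega=M$ and $F_0Q=F_0U=\cA$. It follows that the image of $z$ in $H(\Omega[1])$ is a cycle
\[
z'\in H'(M[1])\subset H'(\Omega[1]),
\]
and that its image in $H''(Q)$ is a cycle
\[
z''\in H''(\cA)\subset H''(U).
\]

\begin{lem}\label{diagonal_lem}
Up to sign, the class of $z'$ in $\langle M[1],\cA\rangle$ is $\theta$, and the class of $z''$ in $\langle\cA,M[1]\rangle$ is $\theta$ with its factors exchanged.
\end{lem}

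\begin{proof}
Up to sign, $z'$ is the image of $\omega$ under the connecting map of
\[
0\to F_1H(\Omega)\to F_1H(U)\to F_1H(\Pi)\to0.
\]
Since $F_0\Omega=0$, we can compute it in $\gr_1$, where $\gr_1U=(M\otimes1)\oplus(1\otimes M)$. Lift a chain $x_0[x_1|\cdots|x_r]$ to $(x_0\otimes1)[x_1|\cdots|x_r]$. This lift is natural in the diagram, so it may be used after applying $\Gamma$.

The boundary of the lift of a cycle has coefficients of the form $1\otimes m-m\otimes1$. It can therefore be read off from its component with coefficients in $1\otimes M$. That component arises only from the zeroth face of a chain with $x_1\in M$, where it equals $(1\otimes x_0x_1)[x_2|\cdots|x_r]$. So the connecting map is $e$, and $z'=\pm\theta$ by \eqref{symbol_e}.

The complex $H''(\cA)$ is $\Gamma\operatorname{coker}(j)$, and $z''$ is the image of $\gr\omega$ in it. Thus $e(z'')=\theta$. Since $M$ is pointwise cofibrant, the augmentations map both $H''(\cA)$ and $\Gamma C(\cA,M)[1]$ quasi-isomorphically to $\Gamma(\cA\otimes_{\cA^e}M)[1]=\Gamma(M\otimes_{\cA^e}\cA)[1]$. The map $e$ commutes with them, so it represents the exchange of factors.
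\end{proof}

\begin{prop}\label{nondeg_prop}
Suppose that the shape is Verdier, that $\cA$ is smooth, and that $\theta$ is a Casimir element. Then $\tom$ is an $n$-Calabi-Yau structure on $\Pi$.
\end{prop}

\begin{proof}
The bimodule $M\simeq\cA^\dagger[n-1]$ is pointwise perfect, so $\Pi$ is smooth. Let $N$ be a $\Pi$-bimodule, which we may take fibrant in the injective model structure. Then the Hom complex functor $\Hom(-,N)$ is exact and computes $\RHom$. Evaluation on $z'$, $z$ and $z''$ gives a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&\Hom(\Omega[1],N)\ar[r]\ar[d,"z'"]&\Hom(Q,N)\ar[r]\ar[d,"z"]&\Hom(U,N)\ar[r]\ar[d,"z''"]&0\\
0\ar[r]&H'(N)[-n]\ar[r]&H(N)[-n]\ar[r]&H''(N)[-n]\ar[r]&0.
\end{tikzcd}
\]
The middle map is \eqref{cap}. By the adjunction $\iota_!\dashv\iota^*$ and Lemma \ref{diagonal_lem}, the outer maps are, up to sign, the maps
\[
\RHom_{\cA^e}(M[1],N)\to\langle N,\cA\rangle[-n],\qquad\RHom_{\cA^e}(\cA,N)\to\langle N,M[1]\rangle[-n]
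\]
induced by $\theta$. They are equivalences by parts (1) and (2) of Proposition \ref{dual_prop}, respectively. Hence so is the middle map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
(1) The symbol of $\tom(\teta)$ is a Casimir element by construction. Apply Proposition \ref{nondeg_prop} to $\Pi=\Pi_n(\cA,\eta)$, and also to $\gr\Pi=T(\cA\oplus M)$ with the cycle $\gr\tom(\teta)$, which has the same symbol. This proves the first assertion.

By \eqref{u_Phi}, we have $u[\tom(\teta)]=-\iota_*[\teta]$ in $HN_{n-2}^\Gamma(\Pi)$. Since $u$ is invertible on periodic homology, the criterion for exactness follows.

(2) Write $k$ also for the constant diagram of algebras. Its bimodules are the $I$-diagrams of complexes. Let $X$ be $0$ or $k_{[p,p]}$, and let $\cA=T_k(X)$. This diagram is smooth, since its values are $k$ or $k[x]$. Put $Y=k\oplus X[1]$.

Let $K$ be obtained by inducing the diagonal bimodule of $\Pi=\Pi_n(\cA,0)$ along the projections $\Pi\to\cA\to k$. Applying \eqref{pi_shriek} twice, together with \eqref{dual_bc}, gives $K\simeq Y\oplus Y^\dagger[n]$. A non-degenerate class gives $\Pi^\dagger[n]\simeq\Pi$, and hence $K^\dagger[n]\simeq K$ by \eqref{dual_bc}. That is,
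\begin{equation}\label{cancel}
Y^\dagger[n]\oplus Y^{\dagger\dagger}\simeq Y\oplus Y^\dagger[n].
\end{equation}

Fix a residue field $\kappa$ of $k$. For a perfect complex $V$, let $\|V\|$ be the total dimension of $H_*(V\Lot_k\kappa)$. By \eqref{cancel}, $\|(Y^{\dagger\dagger})_q\|=\|Y_q\|$ for all $q$. Subtracting the case $X=0$ from the case $X=k_{[p,p]}$ gives $\|(k_{[p,p]}^{\dagger\dagger})_q\|=\delta_{pq}$. On the other hand, for $p\le q$, \eqref{dual_sky} gives
\[
\bigl((k_{[p,p]}^{\dagger\dagger})_q\bigr)^*\simeq\RHom(k_{[p,p]}^{\dagger\dagger},k_{\le q})\simeq\langle k_{\le q},L_p^*\otimes k_{\ge p}\rangle\simeq L_p^*\otimes\Gamma(k_{[p,q]}).
\]
Therefore $\|L_p\|\cdot\|\Gamma(k_{[p,q]})\|=\delta_{pq}$. Taking $q=p$ gives $\|L_p\|=1$, and then $\|\Gamma(k_{[p,q]})\|=0$ for $p<q$.

This holds for every $\kappa$. A perfect complex whose fibers are all one-dimensional is invertible, and one whose fibers all vanish is acyclic. So (V1) and (V2) hold.
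\end{proof}

\section{Main theorem: classification}

In this section the shape is Verdier and $\cA$ is smooth.

\begin{thm}\label{thm_class}
There is a homotopy equivalence $\cM_n(\cA)\simeq|\Gamma CN(\cA)|_{n-2}$, under which $\teta$ corresponds to $(\Pi_n(\cA,\eta),\tom(\teta))$. In particular, filtered $n$-Calabi-Yau extensions of $\cA$ are classified up to equivalence by $HN^\Gamma_{n-2}(\cA)$.
\end{thm}

Let $\cB$ be a filtered extension, and let $M'\to M=\gr_1\cB$ be a cofibrant resolution. We call $\cB$ \emph{free} if $T_\cA(M')\to\gr\cB$ is a quasi-isomorphism. This does not depend on $M'$.

\begin{prop}\label{recog}
A cycle $\tom\in|\Gamma F_1CN(\cB)|_n$ is a filtered $n$-Calabi-Yau structure if and only if $\cB$ is free and the symbol $\theta$ of $\tom$ is a Casimir element.
\end{prop}

\begin{proof}
For the ``if'' direction, transport $\gr\tom$ to $T_\cA(M')$ and apply Proposition \ref{nondeg_prop}.

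Conversely, suppose that $\gr\omega$ is non-degenerate on $\cG=\gr\cB$. Let $\pi:\cG\to\cA$ be the projection. The bimodule
\[
K=\pi_!\cG=\cA\otimes_\cG\cR(\cG)\otimes_\cG\cA=\bigoplus_{w\ge0}K_w
\]
is graded by weight, with $K_0\simeq\cA$ and $K_1\simeq M[1]$. For an $\cA$-bimodule $N$, the equivalence \eqref{cap} for $\pi^*N$ reads
\begin{equation}\label{K_dual}
\RHom(K,N)\xrightarrow{\ \sim\ }\langle N,K\rangle[-n].
\end{equation}
It is induced by the class $\xi\in H_n\langle K,K\rangle$ which is the image of $\gr\omega$ under the unit $\cG\to\pi^*K$. The unit is represented by the weight-preserving maps $\cG\leftarrow\cR(\cG)\to\pi^*K$, so $\xi$ has weight one. Thus $\xi=\xi_{01}+\xi_{10}$, with $\xi_{vw}\in H_n\langle K_v,K_w\rangle$.

It follows that \eqref{K_dual} sends the projection $K\to K_w$ to zero when $w\ge2$. Hence $K_w$ is acyclic for $w\ge2$. Then \eqref{K_dual} is the direct sum of the maps induced by $\xi_{01}$ and $\xi_{10}$, and each of them is an equivalence. In particular $\xi_{10}\in H_n\langle M[1],\cA\rangle$ is a Casimir element.

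Put $\cG'=T_\cA(M')$, and define $K'_w$ in the same way. By Lemma \ref{short_bar}, $K'_w$ is also acyclic for $w\ge2$. We show by induction that $\cG'_w\to\cG_w$ is a quasi-isomorphism. This is clear for $w\le1$, so let $w\ge2$.

The chains with exactly one entry of positive weight form a subcomplex
\[
\cR(\cA)\otimes_\cA\cG_w[1]\otimes_\cA\cR(\cA)\subset K_w,
\]
which is quasi-isomorphic to $\cG_w[1]$. The quotient involves only the $\cG_v$ with $v<w$. The same holds for $K_w'$. By the inductive hypothesis, flatness and the filtration by bar length, the two quotients are quasi-isomorphic. Since $K_w'$ and $K_w$ are acyclic, the map of subcomplexes is a quasi-isomorphism too. This proves that $\cB$ is free.

We may now replace $\cG$ by $\cG'$. By the proof of Lemma \ref{short_bar}, the projection $K\to K_1\simeq M[1]$ is adjoint, up to sign, to $\cG\simeq Q\to\Omega[1]\to\pi^*M[1]$. Therefore $\xi_{10}=\pm z'=\pm\theta$ by Lemma \ref{diagonal_lem}, and $\theta$ is a Casimir element.
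\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
Let $\cF'\subset\cF$ consist of the free extensions. It is a union of components of $\cF$. Let $\cE$ be the category of pointed bimodules and quasi-isomorphisms. For $E\in\cE$, let $Z(E)\subset|\Gamma\sP(E)|_n$ consist of the points whose symbol is a Casimir element. The functor $Z$ sends all morphisms to homotopy equivalences. By Propositions \ref{small_model} and \ref{recog}, the natural map $\Phi$ gives
\[
\cM_n(\cA)\simeq\hocolim_{\cB\in\cF'}Z(F_1\cB).
\]

Factor $\cA\to E$ functorially as a cofibration $\cA\to E^c$ followed by a quasi-isomorphism. Then $E^c$ is good, and $E\mapsto T(E^c)$ is a functor $\cE\to\cF'$. There are natural maps
\[
F_1T(E^c)=E^c\to E\qquad\text{and}\qquad T((F_1\cB)^c)\to\cB.
\]
The first is a morphism of $\cE$. The second is a morphism of $\cF'$, because $\cB$ is free. So $F_1:\cF'\to\cE$ is a homotopy equivalence on nerves, and $\cM_n(\cA)\simeq\hocolim_\cE Z$.

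The nerve of the weak equivalences in a model category is the space of objects of its $\infty$-category \cite{DK}. The model category of bimodules is left proper, so the nerve of $\cE$ is the space of objects of $\cD(\cA^e)_{\cA/}$. Thus $\cM_n(\cA)$ is the space of triples $(E,\teta,\lambda)$, where $E\in\cD(\cA^e)_{\cA/}$ and $\lambda\in\Null_\eta(E)$ has a Casimir element as its symbol.

Project this space to $|\Gamma CN(\cA)|_{n-2}$. By \eqref{null_eq}, the homotopy fiber over $\teta$ is the space of objects $E$ with an equivalence $E_\eta\to E$. It is contractible, and it contains $(E_\eta,\lambda_\eta)$.
\end{proof}

We can also fix the underlying filtered diagram. An automorphism $\zeta$ of the bimodule $\cA$ acts on $HH_*^\Gamma(\cA)$ by $(\zeta\eta)^\#=\eta^\#\circ\zeta^\dagger$. For a single dg category, this is the cap product with a unit of $HH^0(\cA)$. Clearly $E_{\zeta\eta}\simeq E_\eta$.

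\begin{cor}\label{converse}
Let $\eta\in|\Gamma C(\cA)|_{n-2}$ be arbitrary. The space of filtered $n$-Calabi-Yau structures on $\Pi_n(\cA,\eta)$, with symbol identified with that of $\lambda_\eta$, is equivalent to the space of negative cyclic lifts of $\eta$. A filtered $n$-Calabi-Yau structure with unrestricted symbol exists if and only if $\zeta\eta$ has a negative cyclic lift for some automorphism $\zeta$.
\end{cor}

\begin{proof}
The triangle $\cA\to E_\eta\to M$ exhibits $|\Gamma\sP(E_\eta)|_n$ as the homotopy pullback of
\[
|\Gamma CN(\cA)|_{n-2}\to|\Gamma C(\cA)|_{n-2}\leftarrow|\Gamma C(\cA,M)|_{n-1}.
\]
The second map sends the symbol of $\lambda_\eta$ to $\eta$. Together with Propositions \ref{small_model} and \ref{recog}, this gives the first claim.

The other Casimir elements differ from this symbol by automorphisms of $\cA^\dagger$. By Proposition \ref{dual_prop}(2), these are exactly the maps $\zeta^\dagger$. The corresponding Casimir element is sent to $\zeta\eta$, which gives the second claim.
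\end{proof}

\begin{rem}\label{canon_rem}
By Theorem \ref{thm_class}, the cycle $\teta$ determines $(\Pi_n(\cA,\eta),\tom(\teta))$ up to a contractible space of choices. The construction in \cite[\S6]{Yeu} is ambiguous by the classes $\iota_*Bh$ with $h\in HH_{n-1}(\cA)$. In \eqref{omega_def}, adding such a class amounts to replacing $\lambda_\eta$ by $\lambda_\eta+h$. By \eqref{null_eq}, this is the effect of a self-equivalence of $E_\eta$, and hence of the completion.

The structure is also compatible with derived equivalences. If $f:\cA\to\cA'$ is a pointwise derived equivalence, then $f_!\cA\simeq\cA'$, so $f$ preserves Casimir elements by \eqref{dual_bc}. Since $\Phi$ is natural, the induced map of completions sends $\tom(\teta)$ to $\tom(f_*\teta)$.
\end{rem}

\begin{exmp}\label{counter}
Corollary \ref{converse} fails for unfiltered structures, already over a point. Take $k=\mathbb Q$ and $A=k[x,y,t^{\pm1}]$, with $|x|=|y|=0$, $|t|=2$ and zero differential. By the Hochschild--Kostant--Rosenberg theorem, its mixed complex is the de Rham complex. The form $v=t^{-2}dx\,dy\,dt$ is a non-degenerate class of degree $1$. Put
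\[
\eta=(xy-1)v+y\,dx\in HH_1(A).
\]

A unit of $HH^0(A)$ has the form $\zeta=c+\beta$, where $c\in k^\times$ and $\beta$ is a bivector field. The $1$-form part of $\zeta\eta$ is $cy\,dx+(xy-1)\,\beta v$. If it were closed, its restriction to the plane $t=1$ would be exact. But its further restriction to the curve $xy=1$ is $c\,dx/x$, which is not exact. So no $\zeta\eta$ lifts, and $\Pi_3(A,\eta)$ has no filtered $3$-Calabi-Yau structure.

Over $A'=A[x^{-1}]$, choose $\beta$ with $\beta v=-dx/x$. Then $1+\beta$ is a unit, since $\beta^2=0$, and $(1+\beta)\eta=(xy-1)v+dx/x$ is closed. Hence $\Pi_3(A',\eta)$ is $3$-Calabi-Yau.

The map $f:A\to A'$ is the derived localization at $x$, and $f_!A\simeq A'$. By \eqref{dual_bc}, $\Pi_3(A',\eta)$ is the homotopy pushout of $\Pi_3(A,\eta)$ along $f$, that is, its derived localization at $x$. On homology, $\eta^\#(v^\#)^{-1}$ is multiplication by $xy-1$. So $x$ is already invertible in $H_0\Pi_3(A,\eta)$. Therefore $\Pi_3(A,\eta)\simeq\Pi_3(A',\eta)$ is $3$-Calabi-Yau.
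\end{exmp}

\section{Main theorem: iterated cospans}

We recall the construction of \cite{Hau}, in the form given in \cite[\S\S1.2--1.4]{BCS2}. Let $\cX$ be an $\infty$-category with finite colimits, and let $G:\cX\to\cD(k)$ be a functor with $G(\emptyset)=0$. For each integer $s$ there is an $m$-uple Segal space whose $r$-dimensional cubes are the diagrams $X:\Lambda^r\to\cX$ with a point of $|\holim G(X)|_s$. Faces are restrictions, degeneracies are pullbacks along projections, and composition is by pushout.

We denote the underlying $(\infty,m)$-category by $\Cosp_m(\cX;G,s)$. Its symmetric monoidal structure is given by the successive deloopings which identify it with the endomorphisms of $\emptyset$ in $\Cosp_{m+1}(\cX;G,s-1)$. A functor $h:\cX\to\cX'$ preserving finite colimits, together with a transformation $G\to G'h$, induces a functor compatible with all this structure.

Let $\cC$ be the $\infty$-category of small dg categories up to quasi-equivalence. By Lemma \ref{pushout_lem}, the full subcategory $\Sm$ of smooth ones is closed under finite colimits. In this section $\Gamma=\holim$.

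\begin{thm}\label{thm_functor}
For all $m\ge1$ and $n\in\mathbb Z$, there is a symmetric monoidal functor
\[
\Cosp_m(\Sm;CN,n-2)\longrightarrow\Cosp_m(\Sm;CN,n)
\]
which sends each cell $(\cA,\teta)$ to $(\Pi_n(\cA,\eta),\tom(\teta))$. Every $r$-cell in its image is an $n$-Calabi-Yau diagram of shape $\Lambda^r$.
\end{thm}

Non-degeneracy is meant in the sense of Definition \ref{CY_def}, or equivalently Proposition \ref{local_prop}. For $r\ge2$ we do not compare it with the formulation by twisted arrow categories in \cite{BCS2}.

The proof rests on a universal property. Let $I$ be any finite poset. Consider a map $\cA\to\cB$ in $\mathrm{Fun}(I,\Sm)$ and a point $(\teta,\lambda)\in|\Gamma\sP(\cB)|_n$. Call this datum \emph{universal} if, for every $\cA\to\cB'$ in $\mathrm{Fun}(I,\cC)$, the map
\begin{equation}\label{univ}
\Map_{\cA/}(\cB,\cB')\to\Null_\eta(\cB'),\qquad g\mapsto g_*\lambda,
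\end{equation}
is an equivalence.

\begin{lem}\label{univ_exist}
The universal data over a given $(\cA,\teta)$ form a contractible space, which contains $(\Pi_n(\cA,\eta),\lambda_\eta)$.
\end{lem}

\begin{proof}
The $\infty$-category $\mathrm{Fun}(I,\cC)$ is presented by the projective model structure on strict diagrams, not necessarily flat; see \cite{Tab} and \cite[Proposition 1.3.4.25]{Lur}. Take $\cA$ cofibrant, and hence flat. The forgetful functor from diagrams under $\cA$ to pointed bimodules preserves fibrations and weak equivalences. So its left adjoint $T$ is left Quillen. As $\cA\to E_\eta$ is a cofibration, \eqref{null_eq} shows that $(T(E_\eta),\lambda_\eta)$ is universal. Universal data are corepresentations of the functor $\Null_\eta$, so they are unique up to contractible choice.
\end{proof}

\begin{lem}\label{univ_closed}
Universal data on the posets $\Lambda^r$ are closed under faces, degeneracies and composition. A datum $\cA\to\cB$ of degree $n$ is universal if and only if the corresponding datum $(\emptyset\to\cA\leftarrow\emptyset)\to(\emptyset\to\cB\leftarrow\emptyset)$ of degree $n-1$ is universal.
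\end{lem}

\begin{proof}
\emph{Faces.} Let $Z\subset I$ be down-closed. Restriction to $Z$ has a right adjoint, namely extension by the terminal dg category, whose Hom complex is zero. A diagram of complexes on $I$ which vanishes outside $Z$ has the same homotopy limit as its restriction to $Z$. So \eqref{univ} for a test diagram on $Z$ is \eqref{univ} for its extension to $I$.

\emph{Degeneracies.} Pullback along $\Lambda\times I\to I$ has the right adjoint $\cB'\mapsto\cB'_0\times_{\cB'_c}\cB'_1$. The Hom complexes of a homotopy pullback of dg categories are the homotopy pullbacks of the Hom complexes. Moreover $C(\cA_p,-)$ is exact. So \eqref{univ} for $\cB'$ is \eqref{univ} for this pullback.

\emph{Composition.} Let $J=\{0<c>1<c'>2\}$. Consider a datum on $J\times I$ whose restrictions to the two halves are universal. Its restriction to $\{1\}\times I$ is universal by the first step. Each side of \eqref{univ} is the fiber product of its values on the two halves over its value on $\{1\}\times I$. Hence the datum on $J\times I$ is universal.

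The composite is the left Kan extension along the map $\phi:J\times I\to\Lambda\times I$ which collapses $c,1,c'$ to $c$. By adjunction,
\[
\Map_{\phi_!\cA/}(\phi_!\cB,\cB')\simeq\Map_{\cA/}(\cB,\phi^*\cB').
\]
The cycles on the composite are the images of the given ones under the canonical maps. It therefore remains to see that
\[
\holim_{J\times I}C(\cA,\phi^*\cB')\to\holim_{\Lambda\times I}C(\phi_!\cA,\cB')
\]
is an equivalence. We check this at a fixed point of $I$. Write $V_i=C(\cA_i,\cB'_{\phi(i)})$ for $i\in J$. By Lemma \ref{pushout_lem}, the map is
\[
\holim(V_0\to V_c\leftarrow V_1\to V_{c'}\leftarrow V_2)\to\holim(V_0\to V_c\sqcup_{V_1}V_{c'}\leftarrow V_2).
\]
It is an equivalence because pushout squares in $\cD(k)$ are pullback squares.

\emph{Delooping.} For a test diagram $\cB'$ on $\Lambda\times I$, the source of \eqref{univ} is $\Map_{\cA/}(\cB,\cB'_c)$. The complex that defines its target is $\holim_IC(\cA,\cB'_c)[-1]$. Every diagram under $\cA$ occurs as some $\cB'_c$, so the two universality conditions agree.
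\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_functor}]
Let $\cX$ be the $\infty$-category of arrows $\cA\to\cB$ in $\Sm$. The complex $\sP(\cB)$, its projection to $CN(\cA)[2]$, and the map $\Phi$ are strictly natural on arrows between flat dg categories. The complexes are invariant under quasi-equivalences. We therefore obtain a functor $\sP:\cX\to\cD(k)$ with two natural transformations, and hence functors
\[
\Cosp_m(\Sm;CN,n-2)\longleftarrow\Cosp_m(\cX;\sP,n)\longrightarrow\Cosp_m(\Sm;CN,n).
\]
They come from maps of $m$-uple Segal spaces.

By Lemma \ref{univ_closed}, the universal cubes span an $m$-uple Segal subspace of the middle one. By Lemma \ref{univ_exist}, the left map restricted to this subspace is an equivalence on all spaces of cubes. By the Segal condition it is an equivalence. Invert it, compose with the right map, and pass to underlying $(\infty,m)$-categories.

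By the last assertion of Lemma \ref{univ_closed}, the functors obtained for the pairs $(m+i,n-i)$, $i\ge0$, are compatible with the deloopings. So our functor is symmetric monoidal. Its value on a cell is $(\Pi_n(\cA,\eta),\tom(\teta))$, by Lemma \ref{univ_exist} and \eqref{omega_def}. This is $n$-Calabi-Yau by Example \ref{shape_ex} and Theorem \ref{thm_exist}.
\end{proof}

\end{document}
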